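\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\x}{\underline{x}}
\newcommand{\y}{\underline{y}}
\def\Ga{\Gamma}
\def\la{\lambda}
\def\be{\beta}
\def\bestar{\beta_{\star}}

\begin{document}

\title{The least balanced graphs without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Csikv\'ari and Harangi proved that, among connected graphs on $n\geq 6$ vertices, the ratio of the $\ell^1$ and $\ell^2$ norms of the Perron vector is smallest for $K_4$ with a pendant path. For $n \geq 7$ they showed that no other graph lies below the limiting ratio. Their proof involves about $10^5$ polynomial inequalities verified by computer. We give a short proof of both statements that can be checked by hand. The idea is to write the squared ratio as a maximum of sums over the vertices, and to estimate the terms directly from the eigenvalue equations.
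\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple connected graph. The largest eigenvalue $\la$ of its adjacency matrix has a positive eigenvector $\x=(x_v)_{v\in V(G)}$, the \emph{Perron vector}. The following quantity, named in \cite{CH}, measures how evenly this vector is spread.

\begin{Def}
For a positive summable vector $\y$ put $\Ga(\y):=\|\y\|_1^2/\|\y\|_2^2$. The \emph{effective order} of $G$ is $\Ga_G:=\Ga(\x)$.
\end{Def}

For a given number of vertices, regular graphs have the largest effective order. Let $K_4+P_k$ be the graph obtained by joining a vertex of $K_4$ by an edge to an endpoint of a $k$-vertex path. R\"ucker, R\"ucker and Gutman \cite{RRG} conjectured that these graphs have the smallest. Our purpose is to give a simple proof of the theorem that settled their conjecture.

\begin{Thm}[Csikv\'ari and Harangi {\cite[Theorem 1.3]{CH}}] \label{thm:main}
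For a connected graph $G$ on $n\geq 7$ vertices,
\[ \Ga_G<\bestar:=\frac{5+3\sqrt3}{2}\approx 5.098
\quad\Longleftrightarrow\quad G\cong K_4+P_{n-4}. \]
For every $n\geq 6$, the graph $K_4+P_{n-4}$ is the unique minimizer of $\Ga_G$ among connected graphs on $n$ vertices.
\end{Thm}

The number $\bestar$ is the effective order of $K_4$ with an infinite pendant path; see Section~\ref{sec:tail}.

\subsection{Background}

The conjecture arose from an exhaustive search of small graphs \cite{RRG}, and it also appears in \cite{Clark,LN}. The only earlier proof we know of is that of \cite{CH}. It uses resolvent matrices to treat $155$ rooted graphs on six vertices, which leads to the computer check mentioned in the abstract. It also needs the classification of graphs with $\la\leq 2$, a criterion with eight hypotheses to exclude branching far from the clique, and a separate search for $n=6$. None of these is needed here. The paper \cite{CH} also contains a separate theorem on trees, which we do not reprove.

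\subsection{Our approach}

We keep the plan of \cite{CH}: first determine the graph around a vertex of largest weight (the \emph{kernel}), then show that the rest (the \emph{tail}) is a path. Three smaller ingredients also come from there. One is the bound $\Ga_G\geq\la+1$. Another is the degree bound \cite[Theorem 4.6]{CH}, which Lemma~\ref{lem:K} refines by keeping the terms discarded in its proof. The third is the comparison of $\la$ with the eigenvalue for an infinite tail \cite[Lemma 7.4]{CH}, which is in the spirit of Hoffman and Smith \cite{HS}.

All of these are proved below. We quote only the Perron--Frobenius theorem and its consequence that a proper subgraph of a connected graph has a strictly smaller largest eigenvalue; see \cite{BH}.

\subsection{Notations}

Throughout, $G$ is connected and has $n\geq 6$ vertices, and $t:=1/\la$. We call $x_v$ the \emph{weight} of $v$. Following \cite{CH}, we fix a vertex $o$ of largest weight and call it the \emph{master}. We normalize so that $x_o=1$.

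Let $N$ be the set of neighbors of $o$, and let $d:=|N|$. The weights in $N$ lie in $[t,1]$ and add up to $\la$. Vertices outside $N\cup\{o\}$ are \emph{outer}. A vertex of $N$ is \emph{open} if it has an outer neighbor, and \emph{closed} otherwise. Our target values are
\[ \be_6:=4.88 \qquad\text{and}\qquad \be_n:=5.1 \quad (n\geq 7). \]
Decimals in inequalities are always rounded in the safe direction.

\subsection{The bounding method}

For $c>0$ consider the concave function
\[ f_c(y):=1-(1-cy)^2 .\]
We have $\sum_i f_c(y_i)=2c\|\y\|_1-c^2\|\y\|_2^2$. Maximizing this quadratic in $c$ gives the least squares formula
\begin{equation} \label{eq:ls}
\Ga(\y)=\max_{c>0}\sum_i f_c(y_i),
\quad\text{with the maximum attained at } c=\|\y\|_1/\|\y\|_2^2 .
\end{equation}
If $c\leq 2$, then $f_c\geq 0$ on $[0,1]$. So \emph{the sum of $f_c(x_v)$ over any set of vertices is a lower bound for $\Ga_G$.} Rough information on the weights is enough to estimate such a sum, because
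\begin{equation} \label{eq:mono}
f_c(y)\geq f_c(a) \quad\text{whenever $y$ lies between $a$ and $2/c-a$.}
\end{equation}
We mostly use $f:=f_{5/4}$, for which this gives
\begin{equation} \label{eq:mono2}
f(y)\geq f(a) \quad\text{if } a\leq y\leq 1 \text{ and } a\leq 0.6 .
\end{equation}

\subsection{Outline of the proof}

The two parts of the proof are the following statements.

\begin{Thm}[Kernel] \label{thm:kernel}
If $\Ga_G<\be_n$, then $o$ lies in a $4$-clique that is joined to the rest of $G$ by a single edge, this edge is incident to $o$, and $\la\leq 1+\sqrt5$.
\end{Thm}

\begin{Thm}[Tail] \label{thm:tail}
We have $\Ga_{K_4+P_k}<\bestar$ for every $k\geq 1$. Any other graph $G$ satisfying the conclusion of Theorem~\ref{thm:kernel} has $\Ga_G>\bestar$.
\end{Thm}

\subsection*{Organization of the paper}
Section~\ref{sec:basic} collects elementary estimates. Sections~\ref{sec:large} and~\ref{sec:small} prove Theorem~\ref{thm:kernel} for $d\geq4$ and $d\leq 3$, respectively. Section~\ref{sec:tail} proves Theorem~\ref{thm:tail}, and Section~\ref{sec:end} deduces Theorem~\ref{thm:main}.

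\section{Basic estimates} \label{sec:basic}

If $u$ and $v$ are adjacent, then $x_v\geq t x_u$ by the eigenvalue equation at $v$. We use this fact and \eqref{eq:mono2} without further mention.

\begin{Lemma} \label{lem:basic}
The following hold.
\begin{itemize}
\item[(a)] $\sqrt3\leq\la\leq d$ and $\Ga_G\geq\la+1$. In particular, $d\geq 2$ and $t<0.58$.
\item[(b)] If $uvw$ is a path, then $x_v\geq x_u/(\la-t)$ and $x_w\geq x_u/(\la^2-1)$. In particular, every open vertex has weight at least $\la/(\la^2-1)$.
\item[(c)] If $\la\leq 2$ and $ouvw$ is a path, then $x_u\geq 3/4$, $x_v\geq 1/2$ and $x_w\geq 1/4$.
\item[(d)] Two adjacent vertices of $N$ both have weight at least $1/(\la-1)$.
\item[(e)] For $v\in N$, let $\nu$ be the total weight of the other vertices of $N$ not adjacent to $v$, and let $b$ be the total weight of the outer neighbors of $v$. Then
\[ (\la+1)(1-x_v)=\nu-b .\]
\end{itemize}
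\end{Lemma}

\begin{proof}
(a) The graph contains $P_5$ or $K_{1,3}$, and both have largest eigenvalue $\sqrt3$. The equation at $o$ gives $\la\leq d$. Since $\|\x\|_2^2\leq\|\x\|_1$, we have $\Ga_G\geq\|\x\|_1\geq\la+1$.

(b) Combine $\la x_v\geq x_u+x_w$ with $x_w\geq tx_v$.

(c) Part (b) gives $x_v\geq\frac23x_u$. Now use $2x_u\geq 1+x_v$.

(d) Combine $\la x_u\geq 1+x_v$ with $\la x_v\geq 1+x_u$.

(e) The equation at $v$ reads $\la x_v=1+(\la-x_v-\nu)+b$.
\end{proof}

\section{Masters of degree at least four} \label{sec:large}

Put $\varphi(y):=\la y(1.6-y)=\frac{16}{25}\la f(y)$, and define
\[ D:=\sum_{v\in N}(1-x_v)(\la x_v-1), \qquad
K:=d+D+\sum_{w\text{ outer}}\varphi(x_w). \]

\begin{Lemma} \label{lem:K}
We have $\Ga_G\geq\be_n$ provided that
\begin{equation} \label{eq:K}
K\geq
\begin{cases}
\la(3.5232-0.6\la) & \text{if } n=6;\\
\la(3.664-0.6\la) & \text{if } n\geq 7.
\end{cases}
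\end{equation}
In particular, it suffices that $K\geq 5.18$ for $n=6$, and that $K\geq 5.6$ for $n\geq 7$. If $\la\leq 2.4$, then these two numbers can be lowered to $5$ and $5.34$.
\end{Lemma}

\begin{proof}
Sum the identity $\varphi(y)=(1-y)(\la y-1)+1+(0.6\la-1)y$ over the weights in $N$, and add $\varphi(1)=0.6\la$ and the outer terms. By \eqref{eq:ls},
\[ 0.64\,\la\,\Ga_G\geq\sum_{v\in V(G)}\varphi(x_v)=0.6\la^2-0.4\la+K .\]
This proves the first claim. For the others, maximize the quadratics in \eqref{eq:K}.
\end{proof}

Let $h$ be a heaviest vertex of $N$, and let $p:=x_h\geq\la/d$. The factor $\la x_v-1$ is the total weight of the neighbors of $v$ other than $o$, so every term of $D$ is nonnegative. These factors add up to $\la^2-d$, hence
\begin{equation} \label{eq:D}
D\geq(1-p)(\la^2-d).
\end{equation}
An outer vertex with a neighbor of weight at least $y$ contributes at least $\varphi(ty)=y(1.6-ty)$ to $K$.

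\subsection{Degree at least five}

We show that $\Ga_G\geq\be_n$. If $d\geq 6$, then $K\geq 6$ and we are done. So let $d=5$. By Lemma~\ref{lem:basic}(a) we may assume that $\la<4.1$.

If $n\geq 7$, then some outer vertex is adjacent to $N$ and contributes at least $t(1.6-t^2)$. This exceeds $0.49$ for $\la\leq 3$, and $0.375$ for $\la<4.1$. Lemma~\ref{lem:K} therefore settles the range $\la\leq 2.4$ for all $n\geq 6$.

Let $\la>2.4$. If $h$ is open, then it has an outer neighbor of weight at least $1/5$, which contributes at least $0.28\la>0.6$, and we are done. If $h$ is closed, it suffices to show that $D\geq 0.18$ for $\la<3$ and $D\geq 0.225$ for $\la\geq 3$.

Suppose that $h$ is nonadjacent to exactly $j$ other vertices of $N$. By Lemma~\ref{lem:basic}(e) and \eqref{eq:D},
\[ D\geq j\,\frac{\la^2-5}{\la^2+\la}, \]
and the fraction is increasing in $\la$. If $\la<3$, then $j\geq 2$, as otherwise $G$ would contain $K_{1,1,3}$, whose largest eigenvalue is $3$. Thus $D\geq0.18$. If $\la\geq 3$ and $j\geq1$, then $D\geq 1/3$. Finally, if $j=0$, then $p=1$. The lightest of the other vertices $v\in N$ then has $x_v\leq(\la-1)/4<0.775$ and $\la x_v-1\geq 1$, so $D\geq 0.225$.

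\subsection{Degree four}

Now $2<\la\leq 4$, and every vertex of $N$ has weight at least $\max(t,\la-3)\geq 0.3$. One estimate covers nearly all cases.

\begin{Lemma} \label{lem:four}
Let $d=4$ and $\la>2.37$. Let $v$ be an open vertex of weight $m$ with an outer neighbor $w$, and put $a:=m/(\la-t)$ and $z:=\min(x_w,0.6)$. Suppose that $D\geq Y+(1-m)z$, and that one of the following holds:
\[
\begin{array}{lllll}
\textup{(A)} & Y=1-m, & m\geq 0.5, & a\geq 0.16, & 2.4\leq\la\leq 4;\\
\textup{(B)} & Y=0.39, & m\geq 0.5, & a\geq 0.22, & \la\leq 2.57;\\
\textup{(C)} & Y=0.68, & m\geq 0.41, & a\geq 0.15, & \la\leq 3.
\end{array}
\]
Then $\Ga_G\geq\be_n$.
\end{Lemma}

\begin{proof}
Since $z\geq tm$, we have
\[ K-4\geq Y+(1-m)tm+\varphi(tm)=Y+1.6m-tm(2m-1). \]
The right-hand side is concave in $m$. In each case it is at least $1.18$ both at the smallest allowed $m$ and at $m=1$. This settles $n=6$.

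If $n\geq 7$, then a second outer vertex $w'$ is adjacent to $N$ or to $w$. In the first case it adds at least $0.3(1.6-0.3t)>0.43$, so $K>5.6$. In the second case Lemma~\ref{lem:basic}(b) gives $x_w\geq a$ and $x_{w'}\geq ta$. As $a\leq 1/(\la-t)<0.52$, we get
\begin{align*}
K-4&\geq Y+(1-m)a+\varphi(a)+\varphi(ta)\\
&=Y+1.6m+a(2.6-2m)+ta(1.6-2a).
\end{align*}
The last expression does not increase when we replace first $a$ and $t$, and then $m$, by their lower bounds. The resulting values exceed $1.60$, $1.64$ and $1.66$ in cases (A), (B) and (C). So again $K>5.6$.
\end{proof}

\subsubsection*{Case 1: $h$ is open}
If $\la\geq 2.4$, then $p\geq\la/4\geq0.6$, and \eqref{eq:D} gives $D\geq 1.76(1-p)$. So (A) applies with $v=h$, since $a\geq tp\geq 1/4$.

If $\la<2.4$, then $p\in[1/2,1]$. By \eqref{eq:D} and concavity in $p$,
\[ K\geq 4+(1-p)(\la^2-4)+p(1.6-p/2)\geq\min\big(5.1,\ \la^2/2+2.675\big). \]
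This implies \eqref{eq:K} for $n=6$, because $1.1\la^2-3.5232\la+2.675>0$ for $\la\geq 2$. For $n\geq 7$ the right-hand side of \eqref{eq:K} is larger by $0.1408\la<0.34$. The six vertices used so far have weight at least $1/4$, so a seventh vertex adjacent to one of them adds at least $\frac14(1.6-\frac18)>0.36$.

\subsubsection*{Case 2: $h$ is closed and has at most one neighbor in $N$}
Since $p\geq\la/4>t$, the vertex $h$ is not a leaf. Let $u$ be its neighbor in $N$. From
\[ \la x_u\geq 1+p\geq 1+x_u=\la p \]
we see that $x_u=p=1/(\la-1)$, and that $u$ has no neighbors besides $o$ and $h$. Now $p\geq\la/4$ gives $\la<2.57$.

Let $v$ be the heavier of the other two vertices of $N$. If $v$ were closed, then either both of them would be leaves, or by the same argument they would form a second closed pair. This would force $n=5$. So $v$ is open, and its weight satisfies
\[ m\geq\max\Big(\frac{\la}{\la^2-1},\ \frac{\la}{2}-\frac1{\la-1}\Big)\geq\frac12 , \]
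where we use the first term for $\la\leq1+\sqrt2$ and the second one otherwise. Hence $\la\geq\frac{2}{\la-1}+\frac12+t$, which forces $\la>2.37$. It follows that $1/2<p<0.73$, so $h$ and $u$ contribute $2p(1-p)>0.39$ to $D$. The term of $v$ is at least $(1-m)z$, and $m/(\la-t)>0.22$. Thus (B) applies.

\subsubsection*{Case 3: $h$ is closed and has at least two neighbors in $N$}
Here $G$ contains $K_4$ minus an edge, so $\la\geq(1+\sqrt{17})/2>2.4$.

Suppose first that some open vertex $v$, of weight $m$, has a neighbor $u\in N$. Then $m\geq 1/(\la-1)$. Moreover, $x_u+m\geq\la-2$ and $\la m\geq 1+x_u$ give $m\geq(\la-1)/(\la+1)$. Using the first bound for $\la\leq 3$ and the second one for $3\leq\la\leq4$, we get $m\geq 1/2$ and $m/(\la-t)\geq 0.16$. The terms of $v$ and $u$ show that
\[ D\geq(1-m)(x_u+z)+(1-x_u)m\geq(1-m)+(1-m)z, \]
so (A) applies.

Otherwise, take an open vertex $v$. It has no neighbor in $N$. The other three vertices $h,u,u'$ of $N$ are therefore closed, and $h$ is adjacent to $u$ and $u'$. If $u$ and $u'$ are nonadjacent, the eigenvalue equations give
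\[ p=\frac{\la+2}{\la^2-2},\qquad q:=x_u=x_{u'}=\frac{\la+1}{\la^2-2},\qquad
m:=x_v=\la-\frac{3\la+4}{\la^2-2}. \]
The last expression is increasing in $\la$, and $\la/(\la^2-1)\leq m\leq 1$ forces $2.7<\la<3$. Hence $m>0.41$, $m/(\la-t)>0.15$, $1/2<p<0.89$ and $1/2<q<0.7$. The vertices $h,u,u'$ contribute
\[ 2q(1-p)+2p(1-q)=1-(2p-1)(2q-1)>0.68 \]
to $D$, so (C) applies.

In the only remaining situation $\{o,h,u,u'\}$ is a clique, and $ov$ is the only edge leaving it. Then $1/(\la-2)=p\geq\la/4$, so $\la\leq 1+\sqrt5$. This proves Theorem~\ref{thm:kernel} for $d\geq 4$.

\section{Masters of degree at most three} \label{sec:small}

In this section $\la\leq d\leq 3$, and we prove that $\Ga_G\geq\be_n$. Apart from two configurations, treated at the end, it is enough to find six vertices that are as heavy as a row of the following table.
\[
\begin{array}{c|llllll|c|c|c}
\text{row} & \multicolumn{6}{c|}{y_1,\ldots,y_6} & \Lambda & \sum f(y_i) & \sum f(y_i)+f(y_6/\Lambda)\\ \hline
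1 & 1 & 0.6 & 0.58 & 0.5 & 0.4 & 0.25 & 3 & 4.936 & 5.133\\
2 & 1 & 0.6 & 0.5 & 0.5 & 0.5 & 0.25 & 3 & 4.980 & 5.177\\
3 & 1 & 0.6 & 0.6 & 0.6 & 0.35 & 0.25 & 3 & 4.960 & 5.158\\
4 & 1 & 0.6 & 0.6 & 0.51 & 0.404 & 0.217 & 2.57 & 4.904 & 5.104\\
5 & 1 & 0.6 & 0.6 & 0.6 & 0.41 & 0.19 & 2.6 & 4.930 & 5.105\\
6 & 1 & 0.6 & 0.6 & 0.6 & 0.6 & 0.19 & 3 & 5.106 & 5.258
\end{array}
\]

\begin{Lemma} \label{lem:rows}
Take a row with $\la\leq\Lambda$, and list its first five entries in any order. Suppose that six distinct vertices have weights at least $y_1,y_2,y_3,y_4,a_1,a_2$, where $a_1,a_2\in[y_6,0.6]$ and $a_1+a_2\geq y_5+y_6$. Then $\Ga_G\geq\be_n$.
\end{Lemma}

\begin{proof}
Lower $a_1$ and $a_2$, keeping both at least $y_6$, until their sum is $y_5+y_6$. Concavity then gives $f(a_1)+f(a_2)\geq f(y_5)+f(y_6)$. If $n\geq 7$, a seventh vertex is adjacent to one of the six, so its weight is at least $y_6/\Lambda$. Now use \eqref{eq:ls} and the last two columns, which are rounded down.
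\end{proof}

\subsection{Degree two}

Here $\la\leq 2$. If $G$ contains a cycle, then it is that cycle, and $\Ga_G=n$. So let $G$ be a tree. The two vertices of $N$ have weights at least $\la/2$ and $\la-1$. Both numbers exceed $0.73>t$, so neither vertex is a leaf. Hence they have distinct outer neighbors, of weights at least $1/2$ and $1-t>0.42$. A sixth vertex lies within distance $3$ of $o$, and it has weight at least $1/4$ by Lemma~\ref{lem:basic}(b),(c). Row 1 applies.

\subsection{Degree three, at least two open vertices}

Let $v_1,v_2$ be the two heaviest open vertices, and let $v_3$ be the third vertex of $N$. Denote their weights by $x_1\geq x_2$ and $x_3$. All three weights are at least $\max(t,\la-2)>0.41$. For $i=1,2$ the outer neighbors of $v_i$ have weight at least $a_i:=tx_i$, and
\[ a_1+a_2=1-tx_3,\qquad x_2\geq\frac{\la}{\la^2-1}. \]
Assume for now that $v_1$ and $v_2$ have distinct outer neighbors. We apply Lemma~\ref{lem:rows} to $o$, $N$ and these two vertices.

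\subsubsection*{Case 1: $x_3\leq x_2$}
Then $x_1\geq\la/3$ and $x_2\geq(\la-1)/2$. Together with $x_2\geq\la/(\la^2-1)$, these give $x_1\geq 2/3$ and $a_2\geq 1/4$ (split at $\la=2$), as well as $x_2\geq0.58$ (split at $\la=2.16$). If $x_3\geq 1/2$, we use $a_1+a_2\geq 2/3>0.4+0.25$. If $x_3<1/2$, then $t<1/2$, so $a_1+a_2>0.5+0.25$. Row 1 applies in both cases.

\medskip

In the other cases $x_3>x_2$, so $v_3$ is closed and is not a leaf. Its only neighbor in $N$ cannot be $v_2$, as this would give $\la x_3=1+x_2<1+x_3\leq\la x_2$. So $v_3$ is adjacent to $v_1$.

\subsubsection*{Case 2: $x_3>x_2$, and $v_3$ is adjacent to $v_2$}
Then $x_3=1$ by Lemma~\ref{lem:basic}(e). From $\la x_2\geq 2+tx_2$ we get $x_2\geq 3/4$ and $a_2\geq 1/4$. Thus $\la\geq 2.5$ and $a_1+a_2=1-t\geq 0.6$. Row 3 applies.

\subsubsection*{Case 3: $x_3>x_2$, and $v_3$ is not adjacent to $v_2$}
Then $x_3=t(1+x_1)\leq 2t$, so $\la\leq 1+4t$ and $\la<2.57$. Hence $x_1,x_3>0.6$ by Lemma~\ref{lem:basic}(d). The inequality $\la x_1\geq 1+x_3+tx_1$ reads $(\la-2t)x_1\geq 1+t$. So $\la\geq 1+3t$, which gives $\la>2.3$ and
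\[ a_1+a_2\geq 1-2t^2>0.621=0.404+0.217 .\]
Finally, $x_2\geq\max\big(\la/(\la^2-1),\,\la-1-2t\big)$. Splitting at $\la=2.36$, we get $x_2>0.51$ and $a_2>0.217$. Row 4 applies.

\medskip

It remains to treat the situation where $v_1$ and $v_2$ have the same unique outer neighbor $w$. The three cases above still give $a_1+a_2\geq0.6$. So $x_w\geq 0.6$, and $x_1\geq x_2\geq\max(1.6t,\la-2)\geq 0.6$. A sixth vertex is adjacent to $w$ or to $v_3$. In the first case its weight is at least $0.2$. In the second case $v_3$ is open, and the weight of the sixth vertex is at least
\[ tx_3\geq\max\Big(\frac1{\la^2-1},\ 1-2t\Big)>0.19 \]
(split at $\la=2.5$). Row 5 applies if $\la\leq 2.6$. Otherwise $x_3\geq\la-2>0.6$, and row 6 applies.

\subsection{Degree three, one open vertex}

Let $N=\{v,u,u'\}$, where only $v$ is open, and let $b$ be the total weight of the outer neighbors of $v$. As $n\geq 6$, either $v$ has two outer neighbors, or its unique outer neighbor has an outer neighbor itself. In both cases
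\begin{equation} \label{eq:b}
b\geq\frac{x_v}{\la-t}>tx_v .
\end{equation}
Consequently $\nu>t$ in Lemma~\ref{lem:basic}(e). Indeed, $\nu\leq t$ would give $(\la+1)(1-x_v)<t(1-x_v)$, which is impossible.

Suppose that $u$ and $u'$ are nonadjacent. Each of them is either adjacent to $v$ or a leaf of weight $t$. Since $\nu>t$, both are leaves. Thus $\la\leq 1+2t$, that is, $\la\leq 2$. If $v$ has two outer neighbors, then $2x_v\geq 1+x_v$, so $x_v=1$ and row 2 applies. Otherwise row 2 applies by Lemma~\ref{lem:basic}(c).

Now let $u$ and $u'$ be adjacent. Since $\nu>0$, the vertex $v$ is adjacent to at most one of them, say to neither or to $u$ only. The eigenvalue equations give the weights in these two configurations:
\[
\begin{array}{llll}
\text{triangle:} & x_u=x_{u'}=\frac1{\la-1}, & x_v=\la-\frac2{\la-1}, & b=\la x_v-1=\la^2-3-\frac{2}{\la-1};\\[4pt]
\text{diamond:} & x_u=1,\ x_{u'}=2t, & x_v=\la-1-2t, & b=\la x_v-2=\la^2-\la-4.
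\end{array}
\]
From $x_v\leq 1$ we get $\la\leq 1+\sqrt2$ and $\la\leq1+\sqrt3$, respectively. In particular, $x_u,x_{u'}>0.7$.

If $v$ has two outer neighbors, then $b\geq 2tx_v$. This means $(\la-2t)x_v\geq 1$ for the triangle and $(\la-2t)x_v\geq 2$ for the diamond, which forces $\la>2.27$ and $\la\geq 1+\sqrt3$, respectively. In both cases $x_v>0.6$ and $tx_v>0.3$, so row 3 applies with $a_1=a_2=0.3$.

Finally, let $w$ be the only outer neighbor of $v$, so that $x_w=b$. The quantity $(\la-t)b/x_v$ is increasing in $\la$ in the range where $b$ and $x_v$ are positive. It is less than $1$ at $\la=2.228$ for the triangle, and at $\la=2.655$ for the diamond. By \eqref{eq:b}, $\la$ exceeds these values. The function $b/(\la^2-1)$ is increasing in $\la$, and hence so are $b/(\la-t)$, $tb$ and $b$. For the triangle we also have $x_v=t(1+x_w)\leq 2t$. We obtain the following ranges and lower bounds.
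\[
\begin{array}{l|ccc|cccc}
 & x_u & x_{u'} & x_v & b & tb & \frac{b}{\la-t} & \frac{b}{\la^2-1}\\[3pt] \hline
\text{triangle} & [0.7,0.815] & [0.7,0.815] & [0.599,0.9] & 0.335 & 0.150 & 0.188 & 0.084\\
\text{diamond} & 1 & [0.73,0.76] & [0.9,1] & 0.394 & 0.148 & 0.172 & 0.065
\end{array}
\]
The vertex $w$ has an outer neighbor, whose weight is at least $tb$. If $n\geq7$, then either $w$ has two outer neighbors, or there is a path $ww'w''$ of outer vertices. In the latter case the last two columns bound $x_{w'}$ and $x_{w''}$, by Lemma~\ref{lem:basic}(b). So \eqref{eq:mono} gives the following lower bounds for the terms of \eqref{eq:ls}.
\[
\begin{array}{l|c|c|c|c}
 & c & o,u,u',v,w & \text{one more vertex} & \text{two more vertices } (n\geq7)\\ \hline
\text{triangle} & 4/3 & 4.527 & 0.360 & 0.649\\
\text{diamond} & 6/5 & 4.586 & 0.323 & 0.520
\end{array}
\]
The totals exceed $\be_n$, and the proof of Theorem~\ref{thm:kernel} is complete.

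\section{Pendant paths and branching tails} \label{sec:tail}

Put $\tau:=(\sqrt3-1)/2$ and $\la_\star:=\tau+1/\tau=2+3\tau$. The graph $K_4+P_\infty$ has a positive eigenvector $\x^\star$ with eigenvalue $\la_\star$. Its entries are $a_\star:=1/(3\tau)\approx0.911$ on three vertices of the clique, and $1,\tau,\tau^2,\ldots$ on the fourth vertex and along the path. Summing geometric series gives
\[ \|\x^\star\|_1=\frac{6+4\sqrt3}{3},\qquad \|\x^\star\|_2^2=\frac{4+4\sqrt3}{3},\qquad \Ga(\x^\star)=\bestar , \]
and, for $c>0$ and $k\geq 0$,
\begin{equation} \label{eq:geom}
\sum_{i>k}f_c(\tau^i)=\frac{2}{\sqrt3}\,s-\Big(\frac2{\sqrt3}-1\Big)s^2,
\quad\text{where } s=c\tau^k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
We compare $\x$ with $\x^\star$ term by term in \eqref{eq:ls}. In both statements the graph $G$ has a $4$-clique with a single edge $w_0w_1$ leaving it, where $w_0$ is in the clique. Normalize so that $x_{w_0}=1$. We have $\la>3$, and the other three vertices of the clique have weight $a:=1/(\la-2)<1$.

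Follow the path $w_0,w_1,\ldots$ up to the first vertex $w_k$, $k\geq 1$, whose degree is not $2$. Put $\rho_i:=x_{w_i}/x_{w_{i-1}}$ for $1\leq i\leq k$. Let $\rho_{k+1}x_{w_k}$ be the total weight of the neighbors of $w_k$ other than $w_{k-1}$. Then
\[ \rho_1=\la-\frac{3}{\la-2},\qquad \rho_{i+1}=\la-\frac1{\rho_i}\quad(1\leq i\leq k). \]
For $\la=\la_\star$ this recursion gives the constant sequence $\tau$. By induction,
\begin{equation} \label{eq:sign}
\rho_i-\tau \text{ has the same sign as } \la-\la_\star \qquad (1\leq i\leq k+1).
\end{equation}

\emph{Suppose that $w_k$ is a leaf,} so that $G\cong K_4+P_k$. Then $\rho_{k+1}=0$. By \eqref{eq:sign} we have $\la<\la_\star$, hence $a>a_\star$ and $x_{w_i}<\tau^i$ for $1\leq i\leq k$. Take $c:=\|\x\|_1/\|\x\|_2^2$, so that $\Ga_G=\sum_v f_c(x_v)$. As $\|\x\|_1<4.6$ and $\|\x\|_2^2>3.4$, we have $c\tau<1$. So $f_c$ is increasing on $[0,\tau]$, and the vertices $w_1,\ldots,w_k$ contribute less than $\sum_{i\geq1}f_c(\tau^i)$.

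If $ca_\star\geq 1$, then $f_c(a)\leq f_c(a_\star)$, and therefore $\Ga_G<\sum_v f_c(x^\star_v)\leq\bestar$. Otherwise $c<3\tau<1.1$, and \eqref{eq:geom} gives
\[ \Ga_G<4+\sum_{i\geq1}f_{1.1}(\tau^i)<5.09<\bestar .\]

\emph{Suppose that $w_k$ has degree at least $3$,} that $w_0=o$, and that $\la\leq1+\sqrt5$. Then $\rho_{k+1}\geq 2t>\tau$. By \eqref{eq:sign} we have $\la>\la_\star$, hence $0.8<a<a_\star$ and $\tau^i<x_{w_i}\leq 1$ for $1\leq i\leq k$. This time take the value $c:=(3+\sqrt3)/4$, which is optimal for $\x^\star$. Since $2/c-a_\star<0.8$ and $2/c-\tau>1$, \eqref{eq:mono} gives
\[ f_c(a)\geq f_c(a_\star),\qquad f_c(x_{w_i})\geq f_c(\tau^i)\quad(0\leq i\leq k). \]
The vertex $w_k$ has two further neighbors, each of weight at least $t\tau^k>0.3\tau^k$. With $s=c\tau^k<1$, they contribute at least
\[ 1.2s-0.18s^2>1.16s-0.15s^2>\sum_{i>k}f_c(\tau^i), \]
by \eqref{eq:geom}. Adding up, we get $\Ga_G>\sum_v f_c(x^\star_v)=\bestar$.
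\end{proof}

\section{Putting the two parts together} \label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\geq 7$. Since $\bestar<5.1$, Theorems~\ref{thm:kernel} and~\ref{thm:tail} show that $\Ga_G<\bestar$ holds for $K_4+P_{n-4}$ and for no other connected graph on $n$ vertices.

Let $n=6$. By Theorem~\ref{thm:kernel}, every connected graph other than $K_4+P_2$ has $\Ga_G\geq 4.88$. The largest eigenvalue of $K_4+P_2$ satisfies
\[ \la-\frac3{\la-2}=\frac{\la}{\la^2-1}, \]
so $3.0965<\la<3.0966$. The weights are $1$, three copies of $1/(\la-2)$, and $\la/(\la^2-1)$, $1/(\la^2-1)$. Therefore $\|\x\|_1<4.2131$ and $\|\x\|_2^2>3.638$, which gives $\Ga_{K_4+P_2}<4.88$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BH} A.~E. Brouwer and W.~H. Haemers, \emph{Spectra of Graphs}, Springer, 2012.

\bibitem{Clark} G.~J. Clark, \emph{Comparing eigenvector and degree dispersion with the principal ratio of a graph}, arXiv:2202.00325.

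\bibitem{CH} P.~Csikv\'ari and V.~Harangi, \emph{The least balanced graphs and trees}, arXiv:2502.13939.

\bibitem{HS} A.~J. Hoffman and J.~H. Smith, \emph{On the spectral radii of topologically equivalent graphs}, in: Recent Advances in Graph Theory, Academia, Prague, 1975, 273--281.

\bibitem{LN} L.~Liu and B.~Ning, \emph{Unsolved problems in spectral graph theory}, arXiv:2305.10290.

\bibitem{RRG} G.~R\"ucker, C.~R\"ucker and I.~Gutman, \emph{On kites, comets, and stars. Sums of eigenvector coefficients in (molecular) graphs}, Z. Naturforsch. A \textbf{57} (2002), 143--153.

\end{thebibliography}

\end{document}
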